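\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\Large\bf Remarks on the Jiu--Wang--Xin Blow-up Theorem for Compressible Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of Jiu, Wang and Xin on the blow-up of classical solutions to the full and the isentropic compressible Navier--Stokes and Euler equations. It covers every dimension and the whole range $1<\gamma\le1+\frac2n$, with the original constant. The proof consists of two completed squares and one application of H\"older's inequality at the initial time. It shows more than the theorem asserts: no initial data satisfy the hypothesis, so the theorem is true but vacuous. The same holds for the companion results on degenerate viscosities, after one exponent in the multi-dimensional case is corrected. An explicit global solution shows that this last statement is false with the exponent as printed.

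\section{Introduction}

A viscous polytropic gas in $\R^n$ without heat conduction is governed by
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\mathcal T,\\[2pt]
\partial_t(\frac12\rho|u|^2+\rho e)+\dv\big((\frac12\rho|u|^2+\rho e+p)u\big)=\dv(u\mathcal T),
\end{array}\right.
\end{equation}
where $u$ is the velocity and
\[
\mathcal T=\mu(\nabla u+(\nabla u)^t)+\lambda(\dv u)I,\qquad \mu\ge0,\quad 2\mu+n\lambda\ge0 .
\]
The density $\rho\ge0$, the pressure $p$, the internal energy $e$ and the entropy $s$ are related by
\begin{equation}\label{state}
p=(\gamma-1)\rho e=\exp(s/c_\nu)\rho^\gamma,\qquad \gamma>1,\quad c_\nu>0 .
\end{equation}
We call this system (CNS). The isentropic system (ICNS) consists of the first two equations of \eqref{CNS} with $p=\rho^\gamma$. In both cases $\mu=\lambda=0$ gives the Euler equations. The system with degenerate viscosities (DICNS) is obtained from (ICNS) by taking instead
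\[
\mathcal T=\tfrac12\rho^\alpha(\nabla u+(\nabla u)^t)+(\alpha-1)\rho^\alpha(\dv u)I,\qquad \alpha>1-\tfrac1n .
\]

Many blow-up results for these systems are obtained from integral quantities. Sideris \cite{Sideris} treated the Euler equations in this way, and Chemin \cite{Chemin} studied gases of finite total mass. For viscous flows, Xin \cite{Xin} excluded global smooth solutions with compactly supported density. Cho and Jin \cite{CJ} allowed heat conduction, Rozanova \cite{Roz1} replaced compact support by rapid decay, and Xin and Yan \cite{XY} replaced it by an isolated mass group.

Jiu, Wang and Xin \cite{JWX} gave a criterion that makes no assumption on the support. It is a single inequality between integrals of the initial data. Their argument follows a solution in time. The conservation laws and the virial identity bound the moment of inertia. Chemin's interpolation inequality and a lower bound for the entropy then bound the internal energy from below, while a differential inequality for Xin's functional bounds it from above. The two bounds are compared as $t\to\infty$.

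In this paper we show that the inequality reached in that limit holds for all initial data, for an algebraic reason. The equations, the decay conditions, the propagation of the entropy bound, Gronwall's inequality and the limit in time can all be dropped. This proves the theorem of \cite{JWX} and shows that its criterion is never met.

To our knowledge this has not been pointed out before. The closest observation we know is due to Rozanova \cite[Section 3]{Roz2}. She noted that a different blow-up condition, one forcing the moment of inertia to vanish, is ruled out by H\"older's inequality. Of the ingredients below, the first square \eqref{sq1} is the positivity of Xin's functional, already used in \cite{Xin,JWX}. Inequality \eqref{chemin} is Chemin's, up to its constant; Serre \cite{Serre} reads an inequality of this type as an uncertainty principle. We prove it with the truncated parabola familiar from sharp moment--entropy inequalities (see \cite{LYZ}). The new step is the use of the second square \eqref{sq2}, which replaces the whole time-dependent argument.

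Section 2 contains the statements. Section 3 proves the main theorem, and Section 4 treats degenerate viscosities. Throughout, statements and numbers quoted from \cite{JWX} refer to the arXiv version of October 2013.

\section{Main Results}

We need the following quantities at $t=0$ only. Integrals are over $\R^n$ unless indicated.
\begin{equation}\label{Q}
\left\{\begin{array}{ll}
M=\int\rho_0\,dx & \text{(mass)},\\[3pt]
\mathbb P=\int\rho_0u_0\,dx & \text{(momentum)},\\[3pt]
F=\int\rho_0u_0\cdot x\,dx & \text{(radial momentum)},\\[3pt]
G=\frac12\int\rho_0|x|^2dx & \text{(moment of inertia)},\\[3pt]
E_k=\frac12\int\rho_0|u_0|^2dx & \text{(kinetic energy)},\\[3pt]
E_i=\frac1{\gamma-1}\int p_0\,dx & \text{(internal energy)}.
\end{array}\right.
\end{equation}
As in \cite{JWX}, they are assumed finite, with $M>0$ and hence $G>0$. The further assumption $\mathbb P\ne0$ made there is not needed for Theorems \ref{T1}--\ref{T3}. Put
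\[
E=E_k+E_i,\qquad J=G-F+E .
\]
In \cite{JWX} these are written $E(0)$ and $J(0)$, or $IE(0)$ and $IJ(0)$ when $p=\rho^\gamma$. Let $\omega=\pi^{n/2}/\Gamma(\frac n2+1)$ be the volume of the unit ball, and set
\[
\kappa=\frac{n(\gamma-1)}2,\qquad C_*=\frac1{(\gamma-1)\,2^{\gamma+\kappa}\,\omega^{\gamma-1}} .
\]
Then $\gamma+\kappa=\frac{(n+2)\gamma-n}2$, and $1<\gamma\le1+\frac2n$ means $0<\kappa\le1$.

\begin{Definition}
The classes $X(T)$ and $Y(T)$ consist of the classical solutions on $[0,T]$ of (CNS) and (ICNS), respectively, such that for each $t>0$
\[
|u|\to0,\quad \rho u=o(|x|^{-n-1}),\quad |\nabla u|=o(|x|^{-n}),\quad p=o(|x|^{-n})
\]
as $|x|\to\infty$. The class $Z(T)$ is defined likewise for (DICNS), with $\rho^\alpha|\nabla u|$ in place of $|\nabla u|$.
\end{Definition}

Here are the main theorem of \cite{JWX} and its isentropic version.

\begin{Theorem}[{\cite[Theorem 2.1]{JWX}}]\label{T1}
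Assume $1<\gamma\le1+\frac2n$ and put $s_1=\min_x s_0(x)$. For initial data with
\begin{equation}\label{H1}
E^\kappa J<C_*\exp(s_1/c_\nu)\,M^{\gamma+\kappa},
\end{equation}
the Cauchy problem for {\rm(CNS)} has no solution in $X(T_1^*)$ for some $T_1^*>0$. The Euler equations are included.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.2]{JWX}}]\label{T2}
Assume $1<\gamma\le1+\frac2n$. For initial data with
\begin{equation}\label{H2}
E^\kappa J<C_*M^{\gamma+\kappa},
\end{equation}
the Cauchy problem for {\rm(ICNS)} has no solution in $Y(T_2^*)$ for some $T_2^*>0$. The isentropic Euler equations are included.
\end{Theorem}

Both follow from a stronger statement, in which no equation appears.

\begin{Theorem}\label{T3}
Assume $1<\gamma\le1+\frac2n$ and $\sigma>0$. Let $\rho_0\ge0$, $u_0$ and $p_0\ge\sigma\rho_0^\gamma$ be measurable, with the quantities \eqref{Q} finite and $M>0$. Then
\begin{equation}\label{main}
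E^\kappa J\ \ge\ G^\kappa E_i\ \ge\ C_*\,\sigma\,M^{\gamma+\kappa}.
\end{equation}
\end{Theorem}

For (DICNS), Theorems 2.3--2.5 of \cite{JWX} assume either a density bound $\max\rho=\bar\rho<\infty$ or the energy equality. They assert that there is no solution in $Z(T)$, for some $T>0$, if
\begin{equation}\label{H3}
\Big(E+\frac c2\Big)^{\beta}J<\delta\,C_*M^{\gamma+\kappa},\qquad\text{where }0<c<\frac{|\mathbb P|^2}M .
\end{equation}
We have simplified their conditions using $\max(2,n(\gamma-1))=2$. The printed exponent is $\beta=\frac{\gamma-1}2$, and the three cases are:
\begin{itemize}
\item[(a)] $n=1$, $1<\gamma\le3$, $\alpha\ge\gamma$, with $\delta=2^{\frac{1-3\gamma}2}\exp\big(-\frac{\gamma-1}4\bar\rho^{\,\alpha-\gamma}\big)$;
\item[(b)] $n=1$, $1<\gamma<3$, $\frac{\gamma+1}2<\alpha\le\gamma$, with $\delta=\pi^{\frac{1-\gamma}2}\exp(-\alpha N)$;
\item[(c)] $n\ge2$, $1<\gamma<1+\frac2n$, $\frac{\gamma+1}2<\alpha\le\gamma$, with $\delta=\exp\big(-\frac{[1+n(\alpha-1)]^2}{\alpha-1}N\big)$.
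\end{itemize}
In (b) and (c),
\[
N=\frac{\gamma-1}{4(2\alpha-\gamma-1)}\,(\gamma-1)^{\frac{\alpha-1}{\gamma-1}}M^{\frac{\gamma-\alpha}{\gamma-1}}>0 .
\]
The comparison argument of \cite{JWX} leads to the exponent $\beta=\kappa$. This agrees with the printed one only for $n=1$, so a factor $n$ appears to have been omitted in case (c).

\begin{Theorem}\label{T4}
{\rm(i)} No initial data satisfy \eqref{H3} with $\beta=\kappa$. Hence Theorems 2.3 and 2.4 of \cite{JWX} hold as printed, and Theorem 2.5 of \cite{JWX} holds with $\beta=\kappa$.

{\rm(ii)} Let $n\ge2$ and $1<\alpha=\gamma<1+\frac2n$. There is a solution of {\rm(DICNS)} that lies in $Z(T)$ for every $T$, obeys the energy equality, has $\mathbb P\ne0$, and satisfies \eqref{H3} with $\beta=\frac{\gamma-1}2$ for every admissible $c$. Hence Theorem 2.5 of \cite{JWX} fails with the printed exponent.
\end{Theorem}

We add three comments.

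\begin{Remark}
Remark 2.4 of \cite{JWX} suggests that \eqref{H1} holds when the initial entropy is large. However, $E$ and $J$ are both at least $E_i$, which grows with the entropy. For fixed $\rho_0$ and $\sigma=\exp(s_1/c_\nu)$, the left side of \eqref{H1} grows at least like $\sigma^{1+\kappa}$, and the right side only like $\sigma$.
\end{Remark}

\begin{Remark}
The emptiness of \eqref{H1} and \eqref{H2} is not caused by the particular value of $C_*$. The first inequality in \eqref{main} contains no constant. The conditions therefore remain empty if $C_*$ is replaced by the best constant in the second inequality.
\end{Remark}

\begin{Remark}
Nothing here affects the results of \cite{Xin,CJ} on compactly supported densities, or their unified treatment in \cite[Proposition 3.3]{JWX}, which does not use \eqref{H1}.
\end{Remark}

\section{The Proof of Theorems \ref{T1}--\ref{T3}}

\noindent{\bf Proof of Theorem \ref{T3}.}

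\medskip
{\it Step 1. The first inequality.} Expanding the squares gives
\begin{align}
J-E_i&=G-F+E_k=\frac12\int\rho_0|u_0-x|^2dx\ge0,\label{sq1}\\
EJ-GE_i&=GE_k-EF+E^2=\frac1{2G}\int\rho_0|Gu_0-Ex|^2dx\ge0.\label{sq2}
\end{align}
Since $0<\kappa\le1$,
\[
E^\kappa J=(EJ)^\kappa J^{1-\kappa}\ge(GE_i)^\kappa E_i^{1-\kappa}=G^\kappa E_i .
\]

{\it Step 2. The second inequality.} Let $r=\sqrt{4G/M}$ and $w=(1-|x|^2/r^2)_+$, so that
\[
\int\rho_0w\,dx\ge M-\frac{2G}{r^2}=\frac M2 .
\]
The conjugate exponent $q=\frac\gamma{\gamma-1}$ is at least $1+\frac n2$, and $1-\tau^2\le(1+\tau^2)^{-1}$. Hence, in polar coordinates,
\[
\int w^qdx\le\omega r^n\int_0^1\frac{n\tau^{n-1}\,d\tau}{(1+\tau^2)^{1+n/2}}
=\omega r^n\bigg[\frac{\tau^n}{(1+\tau^2)^{n/2}}\bigg]_0^1
=\omega\Big(\frac{2G}M\Big)^{n/2}.
\]
H\"older's inequality now gives
\begin{equation}\label{chemin}
\Big(\frac M2\Big)^\gamma\le\Big(\int w^qdx\Big)^{\gamma-1}\int\rho_0^\gamma\,dx
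\le\omega^{\gamma-1}\Big(\frac{2G}M\Big)^\kappa\,\frac{(\gamma-1)E_i}\sigma ,
\end{equation}
that is, $G^\kappa E_i\ge C_*\sigma M^{\gamma+\kappa}$. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
For (CNS), Theorem \ref{T3} applies with $\sigma=\exp(s_1/c_\nu)$, by \eqref{state}. For (ICNS) it applies with $\sigma=1$. Thus no solution has initial data satisfying \eqref{H1} or \eqref{H2}, respectively, and the conclusions hold with any $T_1^*,T_2^*>0$. \qed

\begin{Remark}
The weight $w$ is used to reach the exact constant $C_*$. Splitting the mass between a ball and its complement, as in \cite[Lemma 3.4]{JWX}, gives only $2^{-\kappa}C_*$, because $\int\rho_0|x|^2dx=2G$. Step 2 thus also justifies the numerical constant in \cite[Proposition 3.1]{JWX}.
\end{Remark}

\section{The Proof of Theorem \ref{T4}}

\noindent{\bf Proof of (i).} In each of the cases (a)--(c) we have $0<\delta<1$ and $0<\kappa\le1$. Theorem \ref{T3} with $\sigma=1$ gives
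\[
\Big(E+\frac c2\Big)^\kappa J\ge E^\kappa J\ge C_*M^{\gamma+\kappa}>\delta\,C_*M^{\gamma+\kappa},
\]
which excludes \eqref{H3}. \qed

\medskip
For (ii) we use the known self-similar ansatz with linear velocity. Yeung and Yuen \cite{YY} applied it to a viscosity proportional to the pressure; see also Xin and Zhu \cite{XZ} for general expanding flows with degenerate viscosities. We add a uniform translation and cut off the velocity in the vacuum.

\medskip
\noindent{\bf Proof of (ii).}

\medskip
{\it Step 1. A global solution.} Let $q=\frac\gamma{\gamma-1}$ and $f(y)=(1-|y|^2)_+^{1/(\gamma-1)}$. Since $\gamma<2$, we have $f\in C^1$, and $\nabla f^\gamma=-2qfy$. For $L\ge1$ let $a(t)>0$ solve
\begin{equation}\label{ode}
a''=2q\,a^{-2\kappa-1}\Big(1-(1+2\kappa)\frac{a'}a\Big),\qquad a(0)=a'(0)=L .
\end{equation}
At a first zero of $a'$ the equation would give $a''>0$, which is impossible. So $a'>0$, $a\ge L$ and $a''\le2q$. On bounded time intervals $(a,a')$ therefore stays in a compact subset of $\{a>0\}$, and the solution exists for all $t\ge0$.

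Choose $v\in\R^n$ with $|v|=L^{-\kappa}$, and $\chi\in C_c^\infty(\R^n)$ with $\chi(y)=1$ for $|y|\le2$. Define
\[
y=\frac{x-tv}{a(t)},\qquad \rho=a^{-n}f(y),\qquad u=\chi(y)(v+a'y).
\]
Where $|y|>1$, the density vanishes, and so does every term of (DICNS). Where $|y|<2$, we have $(\partial_t+u\cdot\nabla)y=0$ and $\nabla u=(a'/a)I$. This gives the continuity equation, and also
\[
\rho(\partial_t+u\cdot\nabla)u=a''\rho y,\quad
\nabla p=-2q\,a^{-2\kappa-1}\rho y,\quad
\dv\mathcal T=(1+2\kappa)\frac{a'}a\nabla p .
\]
The momentum equation thus follows from \eqref{ode}.

The density is $C^1$, the velocity is smooth, and both have compact support in $x$, uniformly on bounded time intervals. Hence $(\rho,u)\in Z(T)$ for every $T$. Multiplying the momentum equation by $u$ and integrating by parts gives the energy equality
\[
\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)dx+\int_0^t\!\!\int\mathcal T:\nabla u\,dx\,dt'=E .
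\]

{\it Step 2. The initial data.} We have $\rho_0=L^{-n}f(x/L)$, and $u_0=v+x$ on its support. So $M=\int f\,dy$ does not depend on $L$, and $\mathbb P=Mv\ne0$. By \eqref{sq1},
\[
J=\frac12M|v|^2+E_i=L^{-2\kappa}\Big(\frac M2+\frac1{\gamma-1}\int f^\gamma dy\Big).
\]
Moreover $E=O(L^2)$ and $c<M|v|^2\le M$. Since $n\ge2$,
\[
\Big(E+\frac c2\Big)^{\frac{\gamma-1}2}J=O\big(L^{-(n-1)(\gamma-1)}\big)\longrightarrow0\qquad\text{as }L\to\infty,
\]
uniformly in $c$. The right side of \eqref{H3} is positive and independent of $L$, so \eqref{H3} holds for large $L$. \qed

\begin{Remark}
The density above is $C^m$ whenever $\gamma<1+\frac1m$. Requiring any fixed finite number of derivatives of a classical solution would therefore not save the printed statement.
\end{Remark}

\end{document}
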